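\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A direct proof of regularity for stable operators]{A direct proof of interior and boundary regularity for parabolic equations with general stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Fern\'andez-Real and Ros-Oton for $\de_tu-Lu=f$, where $L$ is any nondegenerate symmetric stable operator of order $2s$. The proof uses no blow-up argument, no Liouville theorem and no elliptic regularity theory.

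The interior estimates follow from one representation formula, built from the heat kernel of the operator with its long jumps removed. In $C^{1,1}$ domains, we obtain the $C^{s-\epsilon}$ regularity of $u/d^s$ by comparing $u$ with its translates in time and in the tangential directions. This reduces the problem to the Poisson kernel of an interval.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

This paper gives a direct proof of the main results of Fern\'andez-Real and Ros-Oton \cite{FR17} on the equation
\begin{equation}\label{eq.main}
\de_tu-Lu=f(t,x).
\end{equation}
Here $s\in(0,1)$, and $L$ generates a symmetric stable L\'evy process:
\begin{equation}\label{eq.L}
Lu(x)=\int_{S^{n-1}}\int_{\R}\bigl(u(x+r\theta)+u(x-r\theta)-2u(x)\bigr)\frac{dr}{|r|^{1+2s}}\,d\mu(\theta).
\end{equation}
The only assumptions on the nonnegative measure $\mu$ are
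\begin{equation}\label{eq.ell}
\inf_{\omega\in S^{n-1}}\int_{S^{n-1}}|\omega\cdot\theta|^{2s}\,d\mu(\theta)\ge\lambda>0,\qquad \mu(S^{n-1})\le\Lambda .
\end{equation}
Thus $\mu$ may be uniform, which gives the fractional Laplacian. It may also be a finite sum of Dirac masses, as for $-L=\sum_i(-\de_{x_ix_i})^s$.

We keep the notation of \cite{FR17} for H\"older spaces. The norm of $C^\sigma_x$ is the $C^\sigma$ norm in $x$, taken uniformly in $t$, and similarly for $C^\sigma_t$. For $a,b\in(0,1)$,
\[
[u]_{C^{a,b}_{t,x}}=\sup\frac{|u(t,x)-u(t',x')|}{|t-t'|^a+|x-x'|^b}.
\]
A \emph{weak solution} of \eqref{eq.main} in an open set satisfies $\iint u(-\de_t\phi-L\phi)=\iint f\phi$ for all test functions $\phi$ supported in that set. We assume neither finite energy nor continuity up to the boundary. Solutions are identified with their continuous representatives where these exist.

\subsection{Interior regularity}
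The two interior estimates below are proved in \cite{FR17} by blow-up and a Liouville theorem, as is the elliptic case in Ros-Oton--Serra \cite{RS16}. In the whole space, Schauder estimates can instead be read off from the heat kernel; see K\"uhn \cite{Ku19} and Hao--Wang--Wu \cite{HWW20}. K\"uhn \cite{Ku22} localised the elliptic ones by commutator bounds and absorption in weighted norms. Our proof also starts from the heat kernel, but it localises in one step.

\begin{thm}[{\cite[Theorem 1.1]{FR17}}]\label{thm.a}
Let $L$ satisfy \eqref{eq.L}--\eqref{eq.ell}, and let $u$ be a weak solution of \eqref{eq.main} in $(-1,0)\times B_1$. Suppose that $0<\alpha<\min\{1,2s\}$ and that $2s+\alpha$ is not an integer. Then, with $Q=(-\frac12,0)\times B_{1/2}$,
\[
\|u\|_{C_t^{1+\frac{\alpha}{2s}}(Q)}+\|u\|_{C_x^{2s+\alpha}(Q)}
\le C\Bigl(\|u\|_{C^{\frac{\alpha}{2s},\alpha}_{t,x}((-1,0)\times\R^n)}+\|f\|_{C^{\frac{\alpha}{2s},\alpha}_{t,x}((-1,0)\times B_1)}\Bigr),
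\]
where $C=C(n,s,\alpha,\lambda,\Lambda)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{FR17}}]\label{thm.b}
Let $L$ satisfy \eqref{eq.L}--\eqref{eq.ell}, and let $u$ be a weak solution of \eqref{eq.main} in $(-1,0)\times B_1$. Then, for $Q$ as above and $0<\epsilon<2s$,
\[
\|u\|_{C_t^{1-\frac{\epsilon}{2s}}(Q)}+\|u\|_{C_x^{2s-\epsilon}(Q)}
\le C\bigl(\|u\|_{L^\infty((-1,0)\times\R^n)}+\|f\|_{L^\infty((-1,0)\times B_1)}\bigr),
\]
where $C=C(n,s,\epsilon,\lambda,\Lambda)$.
\end{thm}

\subsection{Boundary regularity}
Let $\Omega$ be a $C^{1,1}$ domain, let $d(x)=\dist(x,\R^n\setminus\Omega)$, and consider
\begin{equation}\label{eq.dir}
\left\{\begin{array}{rcll}
\de_tu-Lu&=&f&\text{in }(-1,0)\times(\Omega\cap B_1),\\
u&=&0&\text{in }(-1,0)\times(B_1\setminus\Omega).
\end{array}\right.
\end{equation}

The behaviour of $u/d^s$ is governed by an expansion of order $2s-\epsilon$ at boundary points. Every proof of this expansion that we know for the class \eqref{eq.L}--\eqref{eq.ell} uses compactness and a Liouville theorem in a half-space \cite{RS16,FR17}. Blow-up is also the route to the higher order expansions of Ros-Oton--Vivas \cite{RV18}, and to those of Svinger--Weidner \cite{SW25} for kernels comparable to $|y|^{-n-2s}$. Grube and Ros-Oton \cite{GR26} recently proved $C^s$ regularity for general elliptic operators of order $2s$ without blowing up at the boundary, but their finer expansion again relies on compactness. We obtain the expansion from the maximum principle, and deduce the main boundary result of \cite{FR17}.

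\begin{thm}[{\cite[Theorem 1.5]{FR17}}]\label{thm.c}
Let $L$ satisfy \eqref{eq.L}--\eqref{eq.ell}, let $\Omega$ be a $C^{1,1}$ domain, and let $u$ be a weak solution of \eqref{eq.dir}. Set
\[
C_0=\|u\|_{L^\infty((-1,0)\times\R^n)}+\|f\|_{L^\infty((-1,0)\times(\Omega\cap B_1))}.
\]
Then, for $0<\epsilon<s$,
\[
\|u\|_{C_t^{1-\epsilon}((-\frac12,0)\times B_{1/2})}
+\|u/d^s\|_{C_{t,x}^{\frac12-\frac{\epsilon}{2s},\,s-\epsilon}((-\frac12,0)\times(\overline\Omega\cap B_{1/2}))}\le CC_0,
\]
where $C=C(n,s,\epsilon,\Omega,\lambda,\Lambda)$.
\end{thm}

In \cite{FR17} the next estimate is a step towards Theorem \ref{thm.c}. Here it is a consequence.

\begin{prop}[{\cite[Proposition 1.4]{FR17}}]\label{prop.Cs}
In the setting of Theorem \ref{thm.c},
\[
\|u\|_{C^{\frac12,s}_{t,x}((-\frac12,0)\times B_{1/2})}\le C(n,s,\Omega,\lambda,\Lambda)\,C_0 .
\]
\end{prop}

\subsection{Ideas of the proofs}
For the interior estimates we move the jumps of length at least $1$ to the right-hand side. The heat kernel of the remaining operator is $O(t^{|x|})$ for large $|x|$, together with its derivatives up to a fixed loss of powers of $t$. Far from the origin it is therefore $C^4$ across $t=0$, however singular $\mu$ may be. Cutting it off there gives a formula $u=E*F-R*u$ with compactly supported kernels. Both interior theorems follow by taking differences in this formula.

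At the boundary we fix $\beta<s$ close to $s$, and subtract from $u$ a solution of the equation in the whole space. The increments of the difference solve the homogeneous equation. For increments in time, the maximum principle gives the $C^{1-\epsilon}_t$ estimate at once.

Now let $h$ be tangent to $\de\Omega$ at $0$. Near a point $x$, the sets $\Omega$ and $\Omega-h$ differ by a layer of width $|h|(|x|+|h|)$, and $u$ is at most the $\beta$-th power of that width in the layer. A barrier of degree $\beta$ carries this bound into the domain. Hence $u$ agrees with a function of one variable up to order $2\beta$, although the barrier only has degree $\beta$. One more comparison, in a slab, shows that this function is a multiple of $(x_n)_+^s$ up to the same order.

Several ingredients come from earlier work. Cutting off a fundamental solution is the classical proof of hypoellipticity \cite[Section 4.4]{Ho83}. The splitting of the jumps at length $t^{1/2s}$ is used in \cite{Sz11,SSW12}, and the shift of contour in \cite{KS12}. Homogeneous supersolutions in almost flat cones appear in \cite{RS17}, and an elliptic comparison principle for bounded weak solutions in \cite{DRSV22}. Tangential increments are used in \cite{RS16,FR17} to classify solutions in a half-space; our point is that they can be estimated directly in the curved domain. The telescoping sum in Section \ref{sec.5} follows Wang \cite{Wa06}. The passage from boundary expansions to H\"older norms is the standard one, as in \cite{RS16,FR17}.

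Section \ref{sec.2} contains the heat kernel bounds, and Section \ref{sec.3} proves Theorems \ref{thm.a} and \ref{thm.b}. In Section \ref{sec.4} we prove a $C^\beta$ estimate and use it to localise \eqref{eq.dir}. Theorem \ref{thm.c} and Proposition \ref{prop.Cs} are proved in Section \ref{sec.5}.

\subsection{Notation and classical facts}
We write
\[
H=\de_t-L,\qquad N(t,x)=\bigl(|t|^{1/s}+|x|^2\bigr)^{1/2},\qquad \Delta_Yu=u(\cdot+Y)-u,
\]
and abbreviate $\Delta_\tau=\Delta_{(\tau,0)}$ and $\Delta_h=\Delta_{(0,h)}$. We apply $H$ only to functions that are $O((1+|x|)^\gamma)$ for some $\gamma<2s$, locally uniformly in $t$. Constants may depend on $n,s,\lambda,\Lambda$, and on the exponents and orders of derivatives involved.

Define the symmetric measure $\nu$ by $\int\phi\,d\nu=2\iint\phi(r\theta)|r|^{-1-2s}\,dr\,d\mu(\theta)$. Then $Lu(x)=\mathrm{p.v.}\int(u(x+y)-u(x))\,d\nu(y)$, and by \eqref{eq.ell} the symbol $A(\xi)=\int(1-\cos\xi\cdot y)\,d\nu(y)$ is comparable to $|\xi|^{2s}$. Also,
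\begin{equation}\label{eq.nu}
\nu(\R^n\setminus B_r)\le Cr^{-2s},\qquad\int_{B_r}|y|^2\,d\nu\le Cr^{2-2s}.
\end{equation}

Apart from elementary analysis, we use three classical facts.

\smallskip
\noindent\textbf{(F1)} (L\'evy--Khintchine; \cite[Theorem 8.1]{Sa99}.) If $\nu'$ is a symmetric measure with $\int\min\{1,|y|^2\}\,d\nu'<\infty$, then $\exp(-\int(1-\cos\xi\cdot y)\,d\nu')$ is the Fourier transform of a probability measure.

\smallskip
\noindent\textbf{(F2)} (\cite[Section 2.7.2]{Tr78}.) Let $v$ be bounded and continuous on a Euclidean space, with $|\Delta_h^kv|\le M|h|^\sigma$ for all $h$, where $0<\sigma<k$. Then $\|v\|_{C^{\sigma'}}\le C(M+\|v\|_{L^\infty})$ for $\sigma'<\sigma$, and also for $\sigma'=\sigma$ if $\sigma$ is not an integer.

\smallskip
\noindent\textbf{(F3)} (\cite{La72,BV16}.) Call a function on $\R$ \emph{$s$-harmonic} where $(-\de_{aa})^s$ annihilates it. The function $a_+^s$ is $s$-harmonic in $(0,\infty)$. A bounded function $V$ on $\R\setminus(0,r)$ has a unique bounded $s$-harmonic extension to $(0,r)$, given by M. Riesz's formula
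\begin{equation}\label{eq.poisson}
V(a)=\frac{\sin\pi s}{\pi}\int_{\R\setminus[0,r]}\Bigl(\frac{a(r-a)}{b(b-r)}\Bigr)^s\frac{V(b)}{|b-a|}\,db .
\end{equation}

\smallskip
We record two consequences of (F3). First, if $\ell$ is affine and $V$ is $s$-harmonic near $\ell(x)$, then $L(V\circ\ell)(x)=0$, because the inner integral in \eqref{eq.L} vanishes for each $\theta$. Second, for $0<\beta<s$ we have $a_+^\beta-1<\frac\beta s(a_+^s-1)$ when $a\neq1$, by concavity. Hence
\begin{equation}\label{eq.cbeta}
\int_\R\bigl((1+br)_+^\beta+(1-br)_+^\beta-2\bigr)\frac{dr}{|r|^{1+2s}}=-c_\beta|b|^{2s},\qquad c_\beta>0 .
\end{equation}
In particular, $(-\de_{aa})^sa_+^\beta>0$ in $(0,\infty)$.

\section{A heat kernel estimate}\label{sec.2}

For $0<r\le\infty$, let $L_r$ and $A_r$ be the operator and the symbol obtained by restricting $\nu$ to $B_r$. Since $A_r(\xi)\ge c|\xi|^{2s}-Cr^{-2s}$, the heat kernel
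\[
p_r(t,x)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\xi-tA_r(\xi)}\,d\xi
\]
is smooth for $t>0$. It is a probability density in $x$ by (F1).

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Let $G_r=\chi(t)p_r$ for $t>0$, and $G_r=0$ for $t\le0$. Then $\|G_r\|_{L^1}\le1$ and
\begin{equation}\label{eq.fund}
(\de_t-L_r)G_r=\delta_0+\chi'(t)p_r .
\end{equation}
The goal of this section is the following estimate.

\begin{prop}\label{prop.G}
Let $G$ be $G_1$ or $G_\infty$, and let $0<\beta<s$. Then, with norms in $L^1(\R^{1+n})$,
\begin{gather}
\|\Delta_h^2G\|_{L^1}\le C|h|^{2s},\qquad\|\Delta_\tau^2G\|_{L^1}\le C|\tau|,\label{eq.G1}\\
\|\Delta_Y\Delta_{Y'}G\|_{L^1}\le CN(Y)^\beta N(Y')^\beta,\qquad\|\Delta_\tau G\|_{L^1}\le C|\tau|^{\beta/s}.\label{eq.G2}
\end{gather}
\end{prop}

We start with bounds for the derivatives of the heat kernel.

\begin{lem}\label{lem.p}
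For $0<t\le1$ and $j,k\ge0$,
\begin{align}
|\de_t^jD_x^kp_1(t,x)|&\le Ct^{-j-\frac{n+k}{2s}}\,(t/e)^{|x|},\label{eq.p1}\\
\|\de_t^jD_x^kp_r(t,\cdot)\|_{L^1(\R^n)}&\le Ct^{-j-\frac{k}{2s}}\qquad\text{for }r\in\{1,\infty\}.\label{eq.p2}
\end{align}
\end{lem}

\begin{proof}
The symbol $A_1$ is entire. Let $a=1+\log(1/t)$, write $x=|x|\omega$ with $|\omega|=1$, and set $\zeta=\xi+ia\omega$. For $|y|\le1$ and $b=a\,\omega\cdot y$ we have
\begin{align*}
\operatorname{Re}(1-\cos\zeta\cdot y)&\ge(1-\cos\xi\cdot y)-(\cosh b-1),\\
|1-\cos\zeta\cdot y|&=(1-\cos\xi\cdot y)+(\cosh b-1),
\end{align*}
and $\cosh b-1\le e^a|y|^2=e|y|^2/t$. Integrating against $\nu$,
\[
t\operatorname{Re}A_1(\zeta)\ge ct|\xi|^{2s}-C,\qquad t|A_1(\zeta)|\le Ct|\xi|^{2s}+C .
\]
These bounds also hold with $a$ replaced by any number in $[0,a]$. We may thus shift the Fourier integral to $\R^n+ia\omega$. As $|\zeta|\le|\xi|+Ct^{-1/2s}$, this gives
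\[
|\de_t^jD_x^kp_1|\le Ce^{-a|x|}\int_{\R^n}(|\xi|^{2s}+t^{-1})^j(|\xi|+t^{-1/2s})^ke^{-ct|\xi|^{2s}}\,d\xi,
\]
which is \eqref{eq.p1}.

Now let $\rho=t^{1/2s}\le r$. By (F1), applied to $t\nu$ restricted to $B_r\setminus B_\rho$, the function $p_r(t,\cdot)$ is the convolution of a probability measure with $p_\rho(t,\cdot)=\rho^{-n}p_1(1,\cdot/\rho)$. So \eqref{eq.p1} at time $1$ gives \eqref{eq.p2} for $j=0$. The general case follows by induction, since $\de_tp_r=L_rp_r$ and, by \eqref{eq.nu},
\[
\|L_r\phi\|_{L^1}\le Ct^{-1}\bigl(\|\phi\|_{L^1}+\rho^2\|D^2\phi\|_{L^1}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.G}]
Write $G=\sum_{i\ge0}G^i$, where $G^i=(\chi(2^it)-\chi(2^{i+1}t))p_r$, and let $r_i=2^{-i/2s}$. The function $G^i$ is supported where $2^{-i-2}\le t\le2^{-i}$, so \eqref{eq.p2} gives $\|\de_t^jD_x^kG^i\|_{L^1}\le C2^{-i}2^{ij}r_i^{-k}$. Hence, with $\vartheta_i(\tau,h)=\min\{1,2^i|\tau|+|h|/r_i\}$,
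\[
\|\Delta_YG\|_{L^1}\le C\sum_i2^{-i}\vartheta_i(Y),\qquad
\|\Delta_Y\Delta_{Y'}G\|_{L^1}\le C\sum_i2^{-i}\vartheta_i(Y)\vartheta_i(Y').
\]
For $Y=Y'=(0,h)$ we split the second sum at $r_i=|h|$, and for $Y=Y'=(\tau,0)$ we split it at $2^{-i}=|\tau|$. This gives \eqref{eq.G1}. For \eqref{eq.G2} we use $\vartheta_i(Y)\le C(N(Y)/r_i)^\beta$ and $\vartheta_i(\tau,0)\le(2^i|\tau|)^{\beta/s}$, together with $\sum_i2^{-i(1-\beta/s)}<\infty$.
\end{proof}

\section{Interior regularity}\label{sec.3}

Both interior theorems come from the next formula. We set $m=5+\frac{n+4}{2s}$, $Z=(-2,0)\times B_{m+3}$, and
\[
Ju(t,x)=(L-L_1)u(t,x)=\int_{|y|\ge1}\bigl(u(t,x+y)-u(t,x)\bigr)\,d\nu(y).
\]

\begin{prop}\label{prop.rep}
There are kernels $E$ and $R$, supported in $[0,1]\times\overline{B_{m+2}}$, which have $L^1$ norm at most $C$ and satisfy \eqref{eq.G1}, with the following property. If $Hu=f\in L^\infty(Z)$ in $Z$, then
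\begin{equation}\label{eq.rep}
u=E*(f+Ju)-R*u\qquad\text{in }(-1,0)\times B_1 .
\end{equation}
\end{prop}

\begin{proof}
Take $\eta\in C_c^\infty(B_{m+1})$ with $\eta=1$ in $B_m$. Set $E=\eta G_1$ and $S=(1-\eta)G_1$. By \eqref{eq.p1} and the choice of $m$, all derivatives of $S$ of order at most $4$ are bounded by $Cte^{-|x|}$ for $t>0$. Therefore $S\in C^4(\R^{1+n})$. By \eqref{eq.fund},
\[
(\de_t-L_1)E=\delta_0+R,\qquad R=\chi'(t)p_1-(\de_t-L_1)S .
\]
The first identity shows that $R$ is supported in $[0,1]\times\overline{B_{m+2}}$, and the second that $\|R\|_{C^2}\le C$. Thus $S$ and $R$ have integrable derivatives up to order two, and so they satisfy \eqref{eq.G1}. The same then holds for $E=G_1-S$.

Finally, $(\de_t-L_1)u=f+Ju$ in $Z$. Since $\de_t-L_1$ is convolution with a compactly supported distribution, we have $u+R*u=E*(\de_t-L_1)u$. This is \eqref{eq.rep}.
\end{proof}

The class \eqref{eq.L}--\eqref{eq.ell} is invariant under scaling. By a covering argument, it is therefore enough to prove the two theorems for solutions in $Z$, with conclusions in $(-1,0)\times B_1$. We normalise the norms on the right-hand side to be at most $1$.

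\begin{proof}[Proof of Theorem \ref{thm.b}]
By \eqref{eq.nu}, $F=f+Ju$ satisfies $|F|\le C$ in $Z$. Let $\tilde F$ and $\tilde u$ be the extensions by zero of $F|_Z$ and $u|_Z$, and let
\[
v=E*\tilde F-R*\tilde u .
\]
Then $v$ is bounded and continuous in $\R^{1+n}$, and $v=u$ in $(-1,0)\times B_1$. By \eqref{eq.G1}, $|\Delta_h^2v|\le C|h|^{2s}$ and $|\Delta_\tau^2v|\le C|\tau|$. We conclude by applying (F2) in $x$ and in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.a}]
Now $\|F\|_{C^{\alpha/2s,\alpha}_{t,x}(Z)}\le C$. We extend $F|_Z$ and $u|_Z$ by composing with the nearest point projection onto $\overline Z$, which preserves their H\"older norms, and define $v$ as before. Then
\[
|\Delta_h^3v|\le\|\Delta_h^2E\|_{L^1}\|\Delta_h\tilde F\|_{L^\infty}+\|\Delta_h^2R\|_{L^1}\|\Delta_h\tilde u\|_{L^\infty}\le C|h|^{2s+\alpha}.
\]
In the same way, $|\Delta_\tau^3v|\le C|\tau|^{1+\frac{\alpha}{2s}}$. Both exponents are smaller than $3$ and are not integers, so (F2) applies.
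\end{proof}

Near the boundary we will need a rescaled version that allows growth. We write $Q_r=(t_0-r^{2s},t_0)\times B_r(x_0)$.

\begin{cor}\label{cor.int}
Let $0<\sigma<\min\{1,2s\}$ and $0\le\gamma<2s$. Suppose that $|Hw|\le r^{\gamma-2s}$ in $Q_r$, and that $|w(t,x)|\le(r+|x-x_0|)^\gamma$ in $(t_0-r^{2s},t_0)\times\R^n$. Then
\[
[w]_{C^{\frac{\sigma}{2s},\sigma}_{t,x}(Q_{r/2})}\le Cr^{\gamma-\sigma}.
\]
\end{cor}

\begin{proof}
Rescale to $r=1$. The proof of Theorem \ref{thm.b} only uses local bounds for $w$, $Hw$ and $Jw$. These are available because $\int_{|y|\ge1}|y|^\gamma\,d\nu\le C$.
\end{proof}

\section{$C^\beta$ regularity up to the boundary}\label{sec.4}

From now on $\beta\in(0,s)$ is fixed. We also fix $\kappa=\kappa(n,s,\beta,\lambda,\Lambda)\in(0,\frac1{10}]$, small enough for Lemmas \ref{lem.max} and \ref{lem.bar} below.

\begin{defi}
A domain $\Omega$ is \emph{flat} if $\Omega=\{x_n>\varphi(x')\}$ for some $\varphi\in C^{1,1}(\R^{n-1})$ with $|\nabla\varphi|\le\kappa$ and $|D^2\varphi|\le\kappa$.

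An open set $D\ne\R^n$ is \emph{admissible} if for each $z\in\de D$ there is a unit vector $\omega$ such that $(x-z)\cdot\omega+\kappa|x-z|>0$ for all $x\in D$.
\end{defi}

Flat domains are admissible, with $\omega=e_n$. So are convex sets and finite intersections of admissible sets. The main result of this section is the following.

\begin{prop}\label{prop.beta}
Let $\Omega$ be flat, with $0\in\de\Omega$. Suppose that $|u|\le1$ in $(-\infty,0)\times\R^n$, that $|Hu|\le1$ in $(-\infty,0)\times(\Omega\cap B_5)$, and that $u=0$ in $(-\infty,0)\times(B_5\setminus\Omega)$. Then
\[
[u]_{C^\beta_x((-\infty,0)\times B_2)}\le C .
\]
\end{prop}

\subsection{A maximum principle}
The next lemma requires no initial condition, and no continuity at the boundary.

\begin{lem}\label{lem.max}
Let $D$ be admissible and $D^c=\R^n\setminus D$. Then
\begin{equation}\label{eq.kill}
\nu(D^c-x)\ge c\,\dist(x,D^c)^{-2s}\qquad\text{for }x\in D .
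\end{equation}
Moreover, let $v$ be bounded and $\Phi\ge0$ in $(-\infty,0)\times\R^n$. If $|Hv|\le H\Phi$ in $(-\infty,0)\times D$ and $|v|\le\Phi$ in $(-\infty,0)\times D^c$, then $|v|\le\Phi$ a.e.\ in $(-\infty,0)\times\R^n$.
\end{lem}

\begin{proof}
Let $z$ be a point of $\de D$ closest to $x$, and let $a=|x-z|$. The set $D^c-x$ contains $\{y\cdot\omega+\kappa|y|\le-2a\}$, whose $\nu$-measure is
\[
\frac{(2a)^{-2s}}{s}\int_{S^{n-1}}(|\theta\cdot\omega|-\kappa)_+^{2s}\,d\mu(\theta).
\]
The integral is at least $\lambda/2$ if $\kappa$ is small. This proves \eqref{eq.kill}.

Let $w=\pm v-\Phi$, and suppose that $M=\operatorname{ess\,sup}w$ is positive. The function $\tilde w=w+M\one_{D^c}$ is still at most $M$, and
\[
H\tilde w\le-M\nu(D^c-x)\le-cM\dist(x,D^c)^{-2s}\qquad\text{in }(-\infty,0)\times D .
\]
Given $\epsilon\in(0,M)$, pick a Lebesgue point $(t_0,x_0)\in(-\infty,0)\times D$ at which $w>M-\epsilon$, and let $r=\dist(x_0,D^c)$. Let $\zeta$ be a smooth bump supported in $\{|t-t_0|\le r^{2s},\ |x-x_0|\le r/2\}$, with $\zeta(t_0,x_0)=1$ and $|H\zeta|\le Cr^{-2s}$.

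For a mollifier $\varrho\ge0$ with small enough support, $W=\tilde w*\varrho+\epsilon\zeta$ exceeds $M$ at $(t_0,x_0)$. Outside the support of $\zeta$ it is at most $M$. So $W$ attains its maximum over $\{t\le t_0\}$ in that support. At the maximum point,
\[
0\le HW\le(-cM+C\epsilon)r^{-2s},
\]
which is impossible for small $\epsilon$.
\end{proof}

\subsection{A supersolution}
We first note that, for $0<\gamma<2s$ and $r\ge0$,
\begin{equation}\label{eq.hom}
\bigl|H(r^2+N^2)^{\gamma/2}\bigr|\le C(r^2+N^2)^{\gamma/2-s}\qquad\text{where }r^2+N^2>0 .
\end{equation}
By scaling it suffices to check this at points where $r^2+N^2=1$. Near such points the function is uniformly $C^1$ in $t$ and $C^2$ in $x$, and it grows like $|x|^\gamma$.

\begin{lem}\label{lem.bar}
Let $\psi(x)=x_n+\kappa|x|$. If $\kappa$ is small, there is a function $\Phi$ with
\[
N^\beta\le\Phi\le CN^\beta\quad\text{in }\R^{1+n},\qquad H\Phi\ge|x|^{\beta-2s}\quad\text{in }\R\times\{\psi>0\}.
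\]
\end{lem}

\begin{proof}
Fix $x$ with $\psi(x)>0$. We use $\psi(x)\le2|x|$ and
\[
|x+y|\le|x|+\frac{x\cdot y}{|x|}+\min\Bigl\{2|y|,\frac{|y|^2}{2|x|}\Bigr\}.
\]
For $y=r\psi(x)\theta$ they give
\[
\psi(x+y)\le\psi(x)\bigl(1+r\,\nabla\psi(x)\cdot\theta+2\kappa\min\{|r|,r^2\}\bigr).
\]
Hence $L\psi_+^\beta(x)\le\psi(x)^{\beta-2s}\int I(\nabla\psi(x)\cdot\theta,\kappa)\,d\mu(\theta)$, where
\[
I(b,k)=\int_\R\Bigl(\sum_\pm\bigl(1\pm br+2k\min\{|r|,r^2\}\bigr)_+^\beta-2\Bigr)\frac{dr}{|r|^{1+2s}} .
\]
By dominated convergence, $I$ is continuous on $[-2,2]\times[0,1]$. By \eqref{eq.cbeta}, $I(b,0)=-c_\beta|b|^{2s}$. Since $|\nabla\psi-e_n|\le\kappa$, it follows from \eqref{eq.ell} that, for small $\kappa$,
\[
-L\psi_+^\beta(x)\ge\tfrac12c_\beta\lambda\,\psi(x)^{\beta-2s}\ge c|x|^{\beta-2s}.
\]
On the other hand, $|HN^\beta|\le C|x|^{\beta-2s}$ by \eqref{eq.hom}. So $\Phi=N^\beta+M\psi_+^\beta$ works for large $M$.
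\end{proof}

\subsection{The $C^\beta$ estimate and localisation}

\begin{proof}[Proof of Proposition \ref{prop.beta}]
Let $z\in\de\Omega\cap B_4$ and $t_0<0$. We apply Lemma \ref{lem.max} to $u$ and $\Phi(t-t_0,x-z)$, for $t<t_0$ and with $D=\Omega\cap B_1(z)$. This is possible because $H\Phi\ge1$ in $D$, while outside $D$ either $u=0$ or $\Phi\ge1$. By Theorem \ref{thm.b}, $u$ is continuous in $(-\infty,0)\times(\Omega\cap B_5)$. Letting $t\uparrow t_0$, and recalling that $|u|\le1$, we get
\begin{equation}\label{eq.decay}
|u(t_0,x)|\le C|x-z|^\beta\qquad\text{for }t_0<0,\ x\in\R^n,\ z\in\de\Omega\cap B_4 .
\end{equation}

Now let $x_0\in\Omega\cap B_2$ and $r=d(x_0)/2<1$. By \eqref{eq.decay}, $|u(t,x)|\le C(r+|x-x_0|)^\beta$. This gives $|u(t,x)-u(t,x_0)|\le C|x-x_0|^\beta$ when $|x-x_0|\ge r/2$. When $|x-x_0|<r/2$, the same inequality follows from Corollary \ref{cor.int} with $\gamma=\sigma=\beta$. As $u=0$ in $B_2\setminus\Omega$, the proof is complete.
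\end{proof}

This estimate lets us replace the local problem by the global one
\begin{equation}\label{eq.model}
\left\{\begin{array}{ll}
Hu=f&\text{in }(-\infty,0)\times\Omega,\\
|u|\le\min\{1,d^\beta\}&\text{in }(-\infty,0)\times\R^n,\\
|f|\le1,&f=0\text{ for }t<-\frac12 .
\end{array}\right.
\end{equation}

\begin{cor}\label{cor.loc}
In Proposition \ref{prop.beta}, assume also that $\beta>2s-1$ and that $u=0$ for $t<-\frac12$. Fix $\eta\in C_c^\infty(B_1)$ with $\eta=1$ in $B_{1/2}$. Then $\eta u/C$ solves a problem of the form \eqref{eq.model}.
\end{cor}

\begin{proof}
We have $|\eta u|\le Cd^\beta$ by \eqref{eq.decay}. Let
\[
B=\int\bigl(\eta(x+y)-\eta(x)\bigr)\bigl(u(t,x+y)-u(t,x)\bigr)\,d\nu(y).
\]
For $|y|<1$, the integrand vanishes unless $x$ and $x+y$ both lie in $B_2$. In that case it is at most $C|y|^{1+\beta}$. Since $1+\beta>2s$, we get $|B|\le C$. Finally,
\[
H(\eta u)=\eta Hu-uL\eta-B\qquad\text{in }(-\infty,0)\times\Omega .
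\]
To verify this product rule against a test function, restrict $\nu$ to $\{|y|\ge r\}$, where it is an algebraic identity, and let $r\downarrow0$.
\end{proof}

\section{Regularity up to the boundary for $u/d^s$}\label{sec.5}

In this section $s/2<\beta<s$ and $\gamma=2\beta$, so that $s<\gamma<2s$. Until the last subsection, $\Omega$ is flat and $u$ solves \eqref{eq.model}. Such a $u$ is continuous, by Theorem \ref{thm.b} and the bound $|u|\le d^\beta$. The key estimate is the following expansion.

\begin{prop}\label{prop.exp}
Let $t_0<0$ and $z\in\de\Omega$, and let $\mathbf n$ be the inner unit normal at $z$. There is a number $K$, with $|K|\le C$, such that
\[
\bigl|u(t,x)-K\bigl((x-z)\cdot\mathbf n\bigr)_+^s\bigr|\le CN(t-t_0,x-z)^\gamma\qquad\text{for }t\le t_0,\ x\in\R^n .
\]
\end{prop}

\subsection{Time and tangential directions}
Extend $f$ by zero outside $(-\frac12,0)\times\Omega$, and let $g=G_\infty*f$. Since $\chi'$ is supported in $[\frac12,1]$, \eqref{eq.fund} shows that $Hg=f$ for $t<0$. Thus $u-g$ is bounded and
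\begin{equation}\label{eq.ug}
H(u-g)=0\qquad\text{in }(-\infty,0)\times\Omega .
\end{equation}
By \eqref{eq.G2}, we have everywhere
\begin{equation}\label{eq.g}
|\Delta_\tau g|\le C|\tau|^{\frac{\gamma}{2s}},\qquad|\Delta_Y\Delta_hg|\le CN(Y)^\beta|h|^\beta .
\end{equation}

\begin{lem}\label{lem.time}
For $t,t'<0$ and $x\in\R^n$, we have $|u(t,x)-u(t',x)|\le C|t-t'|^{\frac{\gamma}{2s}}$.
\end{lem}

\begin{proof}
For $\tau<0$, the function $\Delta_\tau(u-g)$ solves the homogeneous equation in $\Omega$. Outside $\Omega$ it equals $-\Delta_\tau g$. By \eqref{eq.g} and Lemma \ref{lem.max} with a constant barrier, it is bounded by $C|\tau|^{\gamma/2s}$ everywhere. By \eqref{eq.g} again, so is $\Delta_\tau u$.
\end{proof}

To prove Proposition \ref{prop.exp}, we translate $(t_0,z)$ to the origin, and from then on consider only $t\le0$. This does not affect \eqref{eq.ug}, \eqref{eq.g} or Lemma \ref{lem.time}. Now $\varphi(0)=0$, and we set
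\[
\rho(x)=x_n-\varphi(x'),\qquad\ell(x)=x_n-\nabla\varphi(0)\cdot x',\qquad U(a)=u(0,ae_n).
\]
Note that $d\le\rho_+$, $|\rho-\ell|\le|x|^2$, and $|U(a)|\le\min\{1,a_+^\beta\}$. Also, $\ell(x)=|\nabla\ell|\,x\cdot\mathbf n$ with $1\le|\nabla\ell|\le2$.

\begin{lem}\label{lem.tan}
For $t\le0$ and $x\in\R^n$, we have $|u(t,x)-U(\ell(x))|\le CN(t,x)^\gamma$.
\end{lem}

\begin{proof}
Let $h$ satisfy $\ell(h)=0$. By \eqref{eq.ug}, the bounded function
\[
w=\Delta_hu-\bigl(\Delta_hg-\Delta_hg(0,0)\bigr)
\]
solves $Hw=0$ in the admissible set $D=\Omega\cap(\Omega-h)$. By \eqref{eq.g}, the term in parentheses is everywhere bounded by $C|h|^\beta N^\beta$. Since $h$ is tangent,
\[
|\rho(x+h)-\rho(x)|=|\varphi(x'+h')-\varphi(x')-\nabla\varphi(0)\cdot h'|\le|h|(|x|+|h|).
\]
If $x\notin D$, then one of $\rho(x)$ and $\rho(x+h)$ is nonpositive, so both are at most $|h|(|x|+|h|)$. As $|u|\le\rho_+^\beta$, it follows that
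\[
|w|\le C|h|^\beta\bigl(|h|^\beta+\Phi\bigr)\qquad\text{outside }D,
\]
with $\Phi$ as in Lemma \ref{lem.bar}. The right-hand side is a supersolution in $D\subset\{\psi>0\}$. By Lemma \ref{lem.max} the inequality holds everywhere, and hence
\[
|u(t,x+h)-u(t,x)|\le C|h|^\beta\bigl(|h|+N(t,x)\bigr)^\beta .
\]

Any point $x$ can be written as $x=\ell(x)e_n+h$, with $\ell(h)=0$ and $|h|\le3|x|$. Therefore $|u(t,x)-u(t,\ell(x)e_n)|\le CN(t,x)^{2\beta}$. Lemma \ref{lem.time} finishes the proof.
\end{proof}

\subsection{The normal direction}
It remains to expand $U$. We do so by showing that it is almost $s$-harmonic at every scale.

\begin{proof}[Proof of Proposition \ref{prop.exp}]
For $0<r\le1$, let $U_r$ be the bounded function that is $s$-harmonic in $(0,r)$ and equals $U$ elsewhere. Since $a_+^\beta$ is a supersolution in $(0,r)$, Lemma \ref{lem.max} with $n=1$ gives $|U_r(a)|\le a_+^\beta$.

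\smallskip
\noindent\textbf{Step 1: Comparison in a slab.} We claim that
\begin{equation}\label{eq.UUr}
\|U-U_r\|_{L^\infty(\R)}\le Cr^\gamma .
\end{equation}
Let $\Sigma=\{0<\ell<r\}$ and $w=u-U_r\circ\ell$. In the admissible set $D=\Omega\cap\Sigma$ we have $|Hw|=|f|\le1\le r^{\gamma-2s}$.

Outside $D$ we have $|w|\le CN^\gamma$. For $x\notin\Sigma$, this is Lemma \ref{lem.tan}. For $x\in\Sigma\setminus\Omega$, we have $u=0$ and $0<\ell\le\ell-\rho\le|x|^2$, so that $|w|\le\ell^\beta\le|x|^\gamma$.

Consider the barrier
\[
\Psi=(r^2+N^2)^{\gamma/2}+Mr^\gamma\one_\Sigma .
\]
In $\Sigma$, \eqref{eq.kill} gives $H\one_\Sigma=\nu(\Sigma^c-x)\ge cr^{-2s}$. By \eqref{eq.hom}, $H\Psi\ge r^{\gamma-2s}$ in $\Sigma$ for a large $M$ independent of $r$. Lemma \ref{lem.max} now yields $|w|\le C\Psi$. Evaluating at $(0,ae_n)$, for $0<a<r$, we obtain \eqref{eq.UUr}.

\smallskip
\noindent\textbf{Step 2: Summation over scales.} Let $r_j=2^{-j}$, $V_0=U_1$, and $V_j=U_{r_j}-U_{r_{j-1}}$ for $j\ge1$. By \eqref{eq.UUr}, $U=\sum_jV_j$ and $|V_j|\le Cr_j^\gamma$. Each $V_j$ vanishes on $(-\infty,0]$ and is $s$-harmonic in $(0,r_j)$. By \eqref{eq.poisson}, in that interval $V_j(a)=a^sk_j(a)$, where
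\[
k_j(a)=\frac{\sin\pi s}{\pi}\int_{r_j}^\infty\frac{(r_j-a)^s}{b-a}\,\frac{V_j(b)}{b^s(b-r_j)^s}\,db .
\]
Hence $|k_j|+r_j|k_j'|\le Cr_j^{\gamma-s}$ on $[0,r_j/2]$. Using $|V_j|\le Cr_j^\gamma$ for $a>r_j/2$, we find
\[
|V_j(a)-k_j(0)a^s|\le Ca^sr_j^{\gamma-s}\min\{1,a/r_j\}\qquad\text{for all }a>0 .
\]
Since $0<\gamma-s<1$, these bounds add up to at most $Ca^\gamma$. Thus $K=\sum_jk_j(0)$ satisfies $|K|\le C$ and
\[
|U(a)-Ka_+^s|\le C|a|^\gamma\qquad\text{for all }a\in\R .
\]
Together with Lemma \ref{lem.tan}, this gives $|u-K\ell_+^s|\le CN^\gamma$. Replacing $K$ by $K|\nabla\ell|^s$, we are done.
\end{proof}

\subsection{H\"older continuity of the quotient}
We return to the original coordinates, and combine the expansion with the interior estimate.

\begin{prop}\label{prop.q}
Let $\sigma=\gamma-s$ and $q=u/d^s$. Then
\[
\|q\|_{C^{\frac{\sigma}{2s},\sigma}_{t,x}((-\infty,0)\times\{0<d<1\})}\le C .
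\]
\end{prop}

\begin{proof}
\textbf{Step 1: Nearby points.} Let $t_0<0$ and $0<d(x_0)=2r\le2$. Let $z$ be the point of $\de\Omega$ closest to $x_0$, and now write $\ell(x)=(x-z)\cdot\mathbf n$. With $K$ from Proposition \ref{prop.exp}, the function $w=u-K\ell_+^s$ solves $Hw=f$ in $Q_r$. It satisfies $|w|\le C(r+|x-x_0|)^\gamma$ for $t_0-r^{2s}<t<t_0$. By Corollary \ref{cor.int},
\[
\|w\|_{L^\infty(Q_{r/2})}\le Cr^{s+\sigma},\qquad[w]_{C^{\frac{\sigma}{2s},\sigma}_{t,x}(Q_{r/2})}\le Cr^s .
\]

In $B_r(x_0)$, both $d$ and $\ell$ take values in $[r,3r]$. Moreover, $|D^2d|\le C$ there, because the curvatures of $\de\Omega$ are at most $\frac1{10}$, and $\ell$ is the linearisation of $d$ at $x_0$. So $|d-\ell|\le Cr^2$ and $|\nabla d-\nabla\ell|\le Cr$. It follows that $(\ell/d)^s$ has Lipschitz norm at most $C$ in this ball. Also $[d^{-s}]_{C^\sigma(B_r(x_0))}\le Cr^{-s-\sigma}$. Therefore
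\[
q=wd^{-s}+K(\ell/d)^s
\]
has $C^{\frac{\sigma}{2s},\sigma}_{t,x}(Q_{r/2})$ norm at most $C$.

We have shown that $|q|\le C$ where $0<d\le2$. For points $X=(t,x)$ and $X'=(t',x')$ of this region, we have also shown that
\begin{equation}\label{eq.near}
|q(X)-q(X')|\le CN(X-X')^\sigma\quad\text{if }N(X-X')<\tfrac14\min\{d(x),d(x')\}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Arbitrary points.} Let $0<d(x)<1$ and $0<a\le1$. Since $\Omega$ is flat, $a/2\le d(x+ae_n)\le2$. So \eqref{eq.near} applies to consecutive points of the sequence $(t,x+(\frac9{10})^kae_n)$, $k\ge0$. Summing a geometric series,
\[
|q(t,x+ae_n)-q(t,x)|\le Ca^\sigma .
\]
If $N(X-X')\le\frac19$, we move both points by $ae_n$, with $a=9N(X-X')$, and apply \eqref{eq.near} to the moved points. If $N(X-X')>\frac19$, we use that $|q|\le C$.
\end{proof}

\subsection{Proof of the boundary estimates}

\begin{proof}[Proof of Theorem \ref{thm.c}]
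Choose $\beta<s$ so close to $s$ that
\[
\beta>\max\{s/2,\,2s-1\},\qquad\beta/s\ge1-\epsilon,\qquad2\beta-s\ge s-\epsilon .
\]
Away from $\de\Omega$, the estimates follow from Theorem \ref{thm.b}, since there $d$ is Lipschitz and bounded below. By a covering argument, it remains to prove them in a backward cylinder of fixed small size at each point of $[-\frac12,0]\times(\de\Omega\cap B_{3/4})$.

Move such a point to the origin, rotate so that the inner normal is $e_n$, and dilate by a large factor depending only on $\Omega$, $s$ and $\kappa$. These operations preserve \eqref{eq.L}--\eqref{eq.ell}. The equation now holds in $(-1,0)\times(\Omega\cap B_5)$, and the graph of $\de\Omega$ is as small as we wish in $C^{1,1}$ norm on the ball of radius $10$. Multiplying the graph by a cutoff, we may assume that $\Omega$ is flat. This changes neither $\Omega\cap B_5$ nor the values of $d$ in $B_{1/2}$.

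Next, multiply $u$ by $\chi(-2t)$ and extend it by zero to all earlier times. This leaves $u$ unchanged for $t\ge-\frac14$, and adds a term bounded by $CC_0$ to the right-hand side. After dividing by $CC_0$, we can apply Corollary \ref{cor.loc}. So $u/(CC_0)$ coincides in $(-\frac14,0)\times B_{1/2}$ with a solution of \eqref{eq.model} supported in $B_1$. Lemma \ref{lem.time} and Proposition \ref{prop.q} give the two estimates in that cylinder.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.Cs}]
Localise as in the previous proof, with $\epsilon=s/2$. The $C^{1/2}_t$ bound is contained in Lemma \ref{lem.time}. By Proposition \ref{prop.q}, the localised solution satisfies $|u|\le Cd^s$, so \eqref{eq.decay} holds with $s$ in place of $\beta$. The last paragraph of the proof of Proposition \ref{prop.beta}, with the same replacement, gives the $C^s_x$ bound.
\end{proof}

\end{document}
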